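\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The two-point Weyl law almost everywhere]{Sharp almost everywhere exponents in the two-point Weyl law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_\lambda(x,y)$ be the spectral function of the Laplacian on a smooth closed Riemannian $n$-manifold. Square root cancellation would give $E_\lambda(x,y)=O(\lambda^{(n-1)/2+\ve})$ at typical points. We show that this is false in general, and we find what replaces it. On every surface, $E_\lambda(x,y)=O(\lambda^{3/4}\log^2\lambda)$ for almost every pair $(x,y)$. Every surface also carries a smooth metric for which the exponent $3/4$ is attained on a set of pairs of positive measure. When $x$ is fixed and only $y$ is typical, we prove that the exponents of Dimakis, $5/6$ for $n=2$ and $n/2$ for $n\ge3$, are attained. On the sphere, all of these metrics can be taken arbitrarily close to the round one.
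\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed, connected, smooth Riemannian manifold of dimension $n\ge2$. Choose a real orthonormal basis $\{\varphi_j\}$ of $L^2(M)$ with $\Delta_g\varphi_j=\lambda_j^2\varphi_j$, where $0=\lambda_0<\lambda_1\le\cdots$. Our subject is the spectral function
\[
E_\lambda(x,y)=\sum_{\lambda_j\le\lambda}\varphi_j(x)\varphi_j(y).
\]
For $y$ near $x$, the two-point Weyl law reads
\begin{equation}\label{weyl}
E_\lambda(x,y)=\frac{\lambda^n}{(2\pi)^n}\int_{B^*_xM}e^{i\lambda\langle\exp_x^{-1}y,\xi\rangle}\,d\xi+R_\lambda(x,y).
\end{equation}
H\"ormander \cite{Hor} proved that $R_\lambda=O(\lambda^{n-1})$, and that $E_\lambda$ obeys the same bound away from the diagonal. Uniform improvements require a dynamical hypothesis. A remainder $o(\lambda^{n-1})$ holds when looping geodesics are rare \cite{Saf,SZ,CH}. In the absence of conjugate points one gains a factor $1/\log\lambda$. This is due to B\'erard \cite{Ber} and Bonthonneau \cite{Bon} on the diagonal, and to Keeler \cite{Kee} for all pairs of points. Canzani and Galkowski \cite{CG} obtain the same gain under weaker assumptions.

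At typical points the truth should be smaller by a power of $\lambda$. For fixed $x\ne y$ the main term in \eqref{weyl} is $O(\lambda^{(n-1)/2})$, so the question is the value of
\[
\alpha_g(x,y)=\limsup_{\lambda\to\infty}\frac{\log|E_\lambda(x,y)|}{\log\lambda}.
\]
Jakobson and Polterovich \cite{JP} showed that $\alpha_g(x,y)\ge\frac{n-1}2$ when $x$ and $y$ are not conjugate along a shortest geodesic. Lapointe, Polterovich and Safarov \cite{LPS} showed that, for every $x$ and almost every $y$, the exponent $\frac{n-1}2$ is correct on average over $\lambda$. It is the conjectured typical rate of growth; see the discussion in \cite{Dim}. For the related hyperbolic lattice point problem, Chatzakos and Dimakis \cite{CD} have proved square root cancellation at almost every point. For the spectral function itself, the best result is that of Dimakis \cite{Dim}: for every $x$ and almost every $y$,
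\begin{equation}\label{dimakis}
\alpha_g(x,y)\le\sigma_n,\qquad\text{where }\sigma_2=\tfrac56\text{ and }\sigma_n=\tfrac n2\text{ for }n\ge3 .
\end{equation}

We determine the optimal exponent for almost every pair on surfaces, and for a fixed base point in all dimensions. Neither is $\frac{n-1}2$, and on surfaces the two differ. Write $E^*_\Lambda=\sup_{\lambda\le\Lambda}|E_\lambda|$.

\begin{thm}\label{upper}
Let $n=2$. For each $r>0$ there is a constant $C$ such that
\begin{equation}\label{maximal}
\iint_{d_g(x,y)\ge r}E^*_\Lambda(x,y)^4\,dx\,dy\le C\Lambda^3\log^5\Lambda,\qquad\Lambda\ge2 .
\end{equation}
Consequently $E_\lambda(x,y)=O_{x,y}(\lambda^{3/4}\log^2\lambda)$ for almost every $(x,y)\in M\times M$.
\end{thm}

Call a metric \emph{banded} if some open subset of $M$ is isometric to a neighborhood of a great circle in the unit sphere $\Sp^n$. The round metric is banded. Every $M$ carries a banded metric, because $\Sp^1\times\R^{n-1}$ embeds in $\R^n$.

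\begin{thm}\label{pairs}
Let $n=2$ and let $g_0$ be banded. There are nonempty open sets $X,Y\subset M$, and smooth metrics $g$ arbitrarily close to $g_0$ in $C^\infty$, such that
\[
\alpha_g(x,y)=\tfrac34\qquad\text{for almost every }(x,y)\in X\times Y .
\]
\end{thm}

\begin{thm}\label{fixed}
Let $n\ge2$ and let $g_0$ be banded. There are a point $x_0$, a nonempty open set $Y$, and smooth metrics $g$ arbitrarily close to $g_0$ in $C^\infty$, such that
\[
\alpha_g(x_0,y)=\sigma_n\qquad\text{for almost every }y\in Y .
\]
\end{thm}

The exponent $n/2$ in \eqref{dimakis} uses only the orthogonality of the $\varphi_j$ and the bound $E_\lambda(x,x)=O(\lambda^n)$. Theorem \ref{fixed} shows that for $n\ge3$ no further property of smooth Laplacians can lower it. Theorem \ref{upper} also bounds the set of pairs at which H\"ormander's estimate has no power improvement.

\begin{cor}\label{dimension}
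On any closed surface and for $\frac34\le a\le1$, the set $\{\alpha_g\ge a\}\subset M\times M$ has Hausdorff dimension at most $7-4a$. In particular $\alpha_g<1$ outside a set of dimension at most $3$.
\end{cor}

We do not improve the uniform logarithmic bound of \cite{Ber,Kee}, and our lower bounds do not concern averages over $\lambda$. Our examples have conjugate points. Whether $\alpha_g=\frac{n-1}2$ almost everywhere on manifolds without conjugate points remains open, as does the optimal exponent for almost every pair when $n\ge3$.

\subsection{Outline of the Proofs}
Theorem \ref{upper} follows the scheme of \cite{Dim}, in which a maximal inequality is combined with the Borel--Cantelli lemma. The gain comes from integrating in both variables. The $L^4(M\times M)$ norm of a spectral multiplier is monotone in the multiplier, as in the majorant property of Hardy and Littlewood \cite{HL}.

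For the lower bounds we perturb the metric by a tiny conformal factor that oscillates at frequency about $2\Lambda$. The eigenspace of degree $k\approx\Lambda$ of the sphere then splits according to an operator of the form $\Pi_kV\Pi_k$, as in Weinstein's work \cite{Wei}. We show that $E^*_{2\Lambda}$ dominates symmetrized products of such operators. One perturbation can therefore imitate a sequence of optical elements.

The difficulty is that a single $V$ must serve about $\Lambda$ degrees $k$, and must focus each of them at a different place. For Theorem \ref{pairs} we first show that finitely many gratings imitate any Fourier integral operator that depends smoothly on $k/\Lambda$. The commutator argument resembles those of Anders\'en--Lempert theory \cite{AL}. We then create a rapid dependence on $k$ by sliding two arrays of small lenses past each other, a device known in optics \cite{Wat}. For Theorem \ref{fixed} we superpose randomly placed gratings, three for each $k$. This idea is borrowed from volume holography \cite{vH}.

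\subsection{Organization of the Paper}
Section \ref{s:upper} proves Theorem \ref{upper} and Corollary \ref{dimension}. Section \ref{s:split} reduces the lower bounds to constructions on the round sphere, which are carried out in Sections \ref{s:pairs} and \ref{s:fixed}. Appendix \ref{a:jets} contains a lemma in symplectic geometry, and Appendix \ref{a:slab} contains two nonconcentration estimates.

\section{The Spectral Function and a Majorant Principle}\label{s:upper}

In this section $n=2$. For a real, rapidly decreasing sequence $(a_j)$, put $K_a(x,y)=\sum a_j\varphi_j(x)\varphi_j(y)$. We write $K_J$ when $a$ is the indicator of a set $J$. Expanding the fourth power gives
\begin{equation}\label{majorant}
\|K_a\|_{L^4(M\times M)}^4=\sum_{j_1,\dots,j_4}a_{j_1}a_{j_2}a_{j_3}a_{j_4}\Big(\int_M\varphi_{j_1}\varphi_{j_2}\varphi_{j_3}\varphi_{j_4}\Big)^2 .
\end{equation}
Thus $\|K_a\|_4\le\|K_b\|_4$ whenever $|a_j|\le b_j$. Also $\sum_i\|K_{J_i}\|_4^4\le\|K_J\|_4^4$ for disjoint subsets $J_i$ of $J$.

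\begin{proof}[Proof of Theorem \ref{upper}]
Let $J(k)=\{j:k<\lambda_j\le k+1\}$. Choose a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[0,1]$ and with $\widehat\psi$ supported near $0$. The short time wave parametrix and stationary phase bound the kernel of $\psi(\sqrt{\Delta_g}-k)$ by $Ck(1+kd_g(x,y))^{-1/2}$; see \cite[Ch.~4--5]{Sog}. Hence \eqref{majorant} gives
\begin{equation}\label{window}
\|K_{J(k)}\|_4^4\le Ck^2\log k,\qquad k\ge2 .
\end{equation}

Next let $\rho$ be an even Schwartz function with $\int\rho=1$ and $\supp\widehat\rho\subset(-r,r)$. By finite propagation speed, the kernel of $(\rho*\mathbf 1_{[-k,k]})(\sqrt{\Delta_g})$ vanishes on $\Omega=\{d_g\ge r\}$. So on $\Omega$ we have $E_k=K_a$ with $|a_j|\le C(1+|\lambda_j-k|)^{-10}$. By \eqref{majorant}, \eqref{window} and the triangle inequality,
\[
\|E_k\|_{L^4(\Omega)}^4\le Ck^2\log k .
\]

For $k\le\lambda\le k+1$, the difference $E_\lambda-E_k$ is $K_J$ for an initial segment $J$ of $J(k)$. The set $J(k)$ has $O(k)$ elements, so it has $O(\log k)$ generations of dyadic blocks. The segment $J$ is a disjoint union of such blocks, at most one from each generation. Therefore
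\[
\Big\|\sup_{k\le\lambda\le k+1}|E_\lambda-E_k|\Big\|_4\le\sum_{\text{generations}}\Big(\sum_{\text{blocks }J'}\|K_{J'}\|_4^4\Big)^{1/4}\le C\log k\,\|K_{J(k)}\|_4 .
\]
Summing fourth powers over $k\le\Lambda$ proves \eqref{maximal}. For $\Lambda=2^m$, the subset of $\Omega$ where $E^*_\Lambda>m^2\Lambda^{3/4}$ then has measure $O(m^{-3})$. Apply the Borel--Cantelli lemma and let $r\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dimension}]
Take $\psi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. For $\lambda\le\Lambda$, the operator $\psi(\Lambda^{-2}\Delta_g)$ fixes $E_\lambda$ in each variable, and its kernel is $O(\Lambda^2(1+\Lambda d_g)^{-N})$ for every $N$. So if $w=(x,y)$ and $d_g(x,y)\ge2r$, H\"older's inequality gives
\[
E^*_\Lambda(w)^4\le C\Lambda^4\int_\Omega E^*_\Lambda(w')^4\,(1+\Lambda d(w,w'))^{-10}\,dw'+C .
\]
Sum this over a $\Lambda^{-1}$-separated set and use \eqref{maximal}. For $0<a'<a$, the points $w$ as above with $E^*_\Lambda(w)\ge\Lambda^{a'}$ are then covered by $O(\Lambda^{7-4a'}\log^5\Lambda)$ balls of radius $\Lambda^{-1}$. If $\alpha_g(w)\ge a$, this inequality holds for infinitely many dyadic $\Lambda$. Now let $a'\to a$ and $r\to0$.
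\end{proof}

\section{Splitting the Eigenspaces of the Sphere}\label{s:split}

Let $\HH_k$ be the space of spherical harmonics of degree $k$ on $\Sp^n$. Its eigenvalue is $\mu_k=k(k+n-1)$, and its projector $\Pi_k$ has kernel $Z_k$. For a small fixed $\ve>0$ and a large parameter $\Lambda$, put
\[
h=\Lambda^{-1},\qquad\nu=k+\tfrac{n-1}2,\qquad\kappa=h\nu,\qquad I=\{k:0\le\kappa-1\le2\Lambda^{-\ve}\}.
\]
Estimates are uniform in $\Lambda$, in $k\in I$ and in all random parameters. Constants may depend on every other choice. \emph{Negligible} means $O(h^\infty)$.

We use the semiclassical calculus of \cite{Zwo}, and in particular two rules for wavefront sets. Multiplication adds wavefront sets fiberwise. The projector $\Pi_k$ discards covectors whose length is not $1$, and spreads the others along great circles. The second rule holds because $\Pi_k=\frac1{2\pi}\int_0^{2\pi}e^{is(\mathsf N-k)}ds$, where $\mathsf N=\sum k\Pi_k$ is a pseudodifferential operator with principal symbol $|\xi|$.

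We identify the band in $(M,g_0)$ with a neighborhood of a great circle $\gamma\subset\Sp^n$. Fix $z_\infty\in\gamma$, and let $\Sigma$ be the great hypersphere orthogonal to $\gamma$ at $z_\infty$. Let $t$ be the signed distance to $\Sigma$, and put $\omega=dt$. Fix a small $\eta>0$, depending only on the band. We make the following choices.
\begin{itemize}
\item $x_0$ is a point of $\{t<0\}$ at distance $1$ from $z_\infty$, seen from $z_\infty$ at angle $\eta/10$ from $\gamma$.
\item $X$ and $Y$ are the balls of radius $10^{-4}\eta$ about $x_0$ and about the point of $\gamma\cap\{t<0\}$ at distance $1$ from $z_\infty$.
\item A \emph{site} is a ball $B$ centered on $\Sigma$ and lying within $10^{-4}\eta$ of $z_\infty$.
\item $\TT(B)$ is the union of the great circles that meet $\overline B$ in a direction within $2\sqrt\eta$ of $\pm\omega$. It is a compact subset of the band.
\end{itemize}

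A function $v\in C_c^\infty(B)$, depending on $\Lambda$, is \emph{admissible} if $\|v\|_{C^j}\le C_j\Lambda^{C+j}$ for all $j$ and
\[
\WF_h(v)\subset\{|\xi-2\omega|\le\eta\}\cup\{|\xi+2\omega|\le\eta\}.
\]
If two unit covectors differ by an element of this set, the parallelogram law places both within $2\sqrt\eta$ of $\pm\omega$. So $v$ couples only great circles in $\TT(B)$. On the round sphere define
\[
T_k(v)=\Pi_k\Big(v+\frac{n-2}{4\mu_k}\,\Delta v\Big)\Pi_k ,
\]
where the bracket acts by multiplication.

\begin{lem}\label{realize}
Let $B$ be a site, let $g$ agree with $g_0$ near $\TT(B)$, and let $V$ be real and admissible. Let $N$ be sufficiently large, and put $\tau=\Lambda^{-N}$ and $g'=e^{-2\tau V}g$. For large $\Lambda$, for $k\in I$, and with $T=T_k(V)$, the maximal function of $g'$ satisfies
\[
\big|K_k(y,x)+[T(1+iT)^{-1}](y,x)\big|\le4E^*_{2\Lambda}(x,y)+1\qquad\text{on }X\times Y .
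\]
Here $K_k$ is a kernel that does not depend on $V$.
\end{lem}

\begin{proof}
Put $\theta=2\mu_k\tau$. The operator $H=e^{-n\tau V/2}\Delta_{g'}e^{n\tau V/2}$ is self-adjoint on $L^2(M,g)$. A direct computation gives $H=\Delta_g+\theta Q'$, where
\[
Q'=Q+O_{H^2\to L^2}(\tau\Lambda^C),\qquad Q=\frac1{2\mu_k}\Big(V\circ\Delta+\Delta\circ V+\frac{n-2}2(\Delta V)\Big).
\]
Here and below $C$ is independent of $N$. On the round sphere, $\Pi_kQ\Pi_k=T$.

Let $\Pi$ be the spectral projector of $\Delta_g$ for $(\mu_k-1,\mu_k+1]$. We first compare $\Pi Q\Pi$ with $T$. Choose a self-adjoint pseudodifferential cutoff $A$ on $\Sp^n$ that is microlocally the identity near the unit covectors of the circles defining $\TT(B)$, and is microsupported close to them. After averaging over conjugation by $e^{is\mathsf N}$, we may assume that $A$ commutes with the round Laplacian. Since $g$ is round near the projection of the microsupport, $A$ acts between $M$ and $\Sp^n$ and intertwines the two Laplacians, up to negligible errors.

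By admissibility, $\Pi Q\Pi=\Pi AQA\Pi$ and $T=ATA$ up to negligible errors. We may thus regard $T$ as a self-adjoint operator on $M$, for which $(\Delta_g-\mu_k)T$ is negligible. Each of the $O(\Lambda^n)$ eigenfunctions in the range of $\Pi$ is sent by $A$ to a function on $\Sp^n$ that satisfies the same equation up to a negligible error. Its eigenvalue is far from every $\mu_l$ with $l\ne k$. Hence $A\Pi-\Pi_kA\Pi$ is negligible. Together these facts give
\begin{equation}\label{compress}
\Pi Q\Pi=T+O(h^\infty).
\end{equation}

Now let $R=\theta(\Delta_g-\mu_k-i\theta)^{-1}$ and $R'=\theta(H-\mu_k-i\theta)^{-1}$. Both are contractions on $L^2$, and both are $O(\Lambda^2)$ from $L^2$ to $H^2$. Moreover $(1-\Pi)R=O(\tau\Lambda^C)$ from $L^2$ to $H^2$. The identity $R'=R-RQ'R'$ gives the same bound for $(1-\Pi)R'$. With \eqref{compress} it then gives
\[
R'=R-RTR'+O(\tau\Lambda^C).
\]
Both $RT$ and $TR$ equal $iT$ up to negligible errors, and $\|(1+iT)^{-1}\|\le1$. Therefore
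\begin{equation}\label{resolvent}
R'=(1+iT)^{-1}R+O(\tau\Lambda^C)=R+T(1+iT)^{-1}+O(\tau\Lambda^C).
\end{equation}

Let $F(u)=\theta(u-\mu_k-i\theta)^{-1}$ on $(\mu_k-1,\mu_k+1]$, and $F=0$ elsewhere. By \eqref{resolvent}, the operator $F(H)-F(\Delta_g)-T(1+iT)^{-1}$ has norm $O(\tau\Lambda^C)$. It has rank $O(\Lambda^n)$, so its kernel is $O(\tau\Lambda^C)$ in $L^2$. For large $N$ the metrics $g'$ are bounded in a high $C^j$ norm, so elliptic estimates make this kernel $O(\Lambda^C)$ in $C^1$. By interpolation it is bounded by $1$ when $N$ is large.

Finally, $F$ has total variation at most $4$, and $V=0$ on $X\cup Y$. Summation by parts gives $|F(H)(y,x)|\le4E^*_{2\Lambda}(x,y)$. Take $K_k$ to be the kernel of $F(\Delta_g)$.
\end{proof}

We write
\[
T_k[v_1,\dots,v_r]=\sum_{\pi\in S_r}T_k(v_{\pi(r)})\cdots T_k(v_{\pi(1)})
\]
for the symmetrized product. Let $\mathcal Z$ be either $X\times Y$ or $\{x_0\}\times Y$, with its natural measure. An exponent $\sigma>0$ is \emph{accessible} at the site $B$ if the following holds for some $\ve$ and some integer $m$. For all large $\Lambda$ there is a collection of $O(\Lambda)$ admissible functions $v_i$, possibly random, with two properties.
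\begin{enumerate}
\item[(A1)] Let the $\zeta_i$ be uniform on the unit circle, independent of each other and of the $v_i$. Put $V=2\operatorname{Re}\sum\zeta_iv_i$. Then $\max_{k\in I}\|T_k(V)\|\le\log^2\Lambda$ with probability $1-o(1)$.
\item[(A2)] For all $(x,y)\in\mathcal Z$ outside a set of expected measure $o(1)$, there are $k\in I$ and distinct indices $i_1,\dots,i_r$, with $1\le r\le m$, such that $|T_k[v_{i_1},\dots,v_{i_r}](y,x)|\ge\Lambda^\sigma$.
\end{enumerate}

\begin{prop}\label{reduction}
Suppose that every $\sigma\in(0,\sigma_*)$ is accessible at every site. Then there are smooth metrics $g$, arbitrarily close to $g_0$, with $\alpha_g\ge\sigma_*$ almost everywhere on $\mathcal Z$.
\end{prop}

\begin{proof}
We first work at one site $B$, with a metric $g$ that agrees with $g_0$ near $\TT(B)$. Fix $0<\beta<\sigma<\sigma_*$. Let $u$ be uniform on $[0,1]$ and independent of everything else. Apply Lemma \ref{realize} to $sV$, where $s=\Lambda^{-\beta/2m}u$.

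The kernel of an operator on $\HH_k$ is at most $C\Lambda^{n-1}$ times its norm. So on the event in (A1), for a large fixed $J\ge m$,
\[
4E^*_{2\Lambda}(x,y)+2\ge|G|,\qquad G=K_k(y,x)+\sum_{j=1}^J(-i)^{j-1}s^j\,T_k(V)^j(y,x).
\]
Condition on the $v_i$, and take $(x,y)$, $k$ and $i_1,\dots,i_r$ as in (A2). Condition also on the remaining $\zeta_i$. Then $G$ is a polynomial of bounded degree in $u$ and $\zeta_{i_1}^{\pm1},\dots,\zeta_{i_r}^{\pm1}$. The coefficient of $u^r\zeta_{i_1}\cdots\zeta_{i_r}$ has modulus
\[
\Lambda^{-r\beta/2m}\,|T_k[v_{i_1},\dots,v_{i_r}](y,x)|\ge\Lambda^{\sigma-\beta/2}.
\]
Such polynomials form a finite dimensional space, and its nonzero elements vanish with probability zero. By compactness of its unit sphere, the probability that $|G|\le a\|G\|$ tends to $0$ with $a$, uniformly in $G$.

By Fubini's theorem, some choice of the parameters now gives $E^*_{2\Lambda}>\Lambda^{\sigma-\beta}$ on $\mathcal Z$ outside a set of measure $o(1)$. The new metric equals $g$ outside $B$. It lies in any prescribed $C^\infty$ neighborhood of $g$ if $N$, and then $\Lambda$, are large.

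To iterate, choose distinct points $c_j\in\Sigma\setminus\{z_\infty\}$ tending to $z_\infty$. A great circle transverse to $\Sigma$ meets it only in two antipodal points. So $c_i$ lies outside the closed set $\TT(\{z_\infty\})\cup\bigcup_{j>i}\TT(\{c_j\})$. Inductively choose sites $B_i$ centered at $c_i$, so small that $\overline B_i$ misses this set and $\TT(B_i)$ misses $\overline B_1,\dots,\overline B_{i-1}$.

We can then perturb in $B_1,B_2,\dots$ in turn. This gives metrics $g_j$ and numbers $\Lambda_j\to\infty$ such that
\begin{equation}\label{stage}
E^*_{2\Lambda_j}>\Lambda_j^{\sigma_*-1/j}\quad\text{for }g_j,\text{ on $\mathcal Z$ outside a set of measure }2^{-j}.
\end{equation}
The function $\lambda\mapsto E_\lambda$ is a step function. So \eqref{stage} is witnessed by finitely many values $\lambda\le3\Lambda_j$ for which $\lambda^2$ is not an eigenvalue of $g_j$. For these values, $E_\lambda\in C^0(M\times M)$ depends continuously on the metric near $g_j$. If the later perturbations are small enough, then $g_j$ converges in $C^\infty$, and the limit satisfies $E^*_{3\Lambda_j}\ge\frac12\Lambda_j^{\sigma_*-1/j}$ on the same set for every $j$. The Borel--Cantelli lemma finishes the proof.
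\end{proof}

\section{Explicit Circuits and the Proof of Theorem \ref{pairs}}\label{s:pairs}

In this section $n=2$, so $T_k(v)=\Pi_kv\Pi_k$. Fix a site $B$ with center $c$.

\subsection{A model on the circle}
Let $q$ be the longitude, so that the metric is $dt^2+\cos^2t\,dq^2$. Let $Y_k^m$ be the usual spherical harmonics with Condon--Shortley signs. Put $e_m=i^{k+m}Y_k^m$ and $p=hm$. On compact subsets of $\{|p|<\kappa\cos t\}$, the WKB expansion of the associated Legendre functions reads
\begin{equation}\label{wkb}
e_m=e^{imq}\big(w\,e^{iS/h}+(-1)^{k+m}\,\overline w\,e^{-iS/h}\big),\qquad S(t,p)=\int_0^t\sqrt{\kappa^2-\frac{p^2}{\cos^2s}}\;ds .
\end{equation}
Here $w(t,p,\kappa;h)$ is a classical symbol with positive principal part.

We identify $e_m$ with $e^{imq}/\sqrt{2\pi}\in L^2(\R/2\pi\Z)$, and $\Op(a)$ denotes semiclassical quantization on this circle. A \emph{ray} is an oriented great circle. By \eqref{wkb}, the point $(q,p)$ represents the ray that crosses $\Sigma$ upward at longitude $q$ with tangential momentum $p$, its total momentum being $\kappa$. When $\kappa$ is not mentioned we take $\kappa=1$.

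An \emph{FIO family} is a semiclassical Fourier integral operator of order zero whose phase and symbol depend smoothly on $\kappa$, and which quantizes local symplectomorphisms $\chi_\kappa$. We allow a constant factor of modulus one that depends on $k$. We write $U\approx U'$ \emph{near} a ray $\rho$ if
\[
\|(U-e^{i\theta_k}U')\Op(a)\|=o(1)
\]
for some real $\theta_k$ and all $a$ supported in a fixed neighborhood of $\rho$.

The raising operator acts as $-ie^{iq}\sqrt{(k-D_q)(k+D_q+1)}$. So the generators of rotations, multiplied by $h$, are pseudodifferential in $\{|p|<\kappa\}$, and rotations are FIO families there. The reflection $\mathsf M$ in $\Sigma$ acts as $(-1)^k$ times translation by $\pi$.

Let $\mathcal R$ be the set of rays through $c$ with $|p|<\eta/5$. Each of them is either rising or falling at $c$. A \emph{turn} is a pair $\rho,\rho'\in\mathcal R$, one rising and one falling, that lie on different great circles. Let $\xi,\xi'$ be their unit covectors at $c$. A \emph{gate} for this turn is an admissible $v$ whose wavefront set lies in a small neighborhood of $(c,\xi'-\xi)$.

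In two dimensions, the only pairs of unit covectors with difference $\xi'-\xi$ are $(\xi,\xi')$ and $(-\xi',-\xi)$. Up to negligible errors, $T_k(v)$ therefore has two pieces. One carries rays near $\rho$ to rays near $\rho'$. The other is its transpose, and carries rays near the reverse of $\rho'$ to rays near the reverse of $\rho$. If $\rho$ is rising, then \eqref{wkb} and nonstationary phase in $t$ give, up to negligible errors,
\begin{equation}\label{matrix}
\langle ve_m,e_{m'}\rangle=(-1)^{k+m'}\iint v\,e^{\frac ih(S(t,p)+S(t,p')+(p-p')q)}\,w(t,p)\,w(t,p')\cos t\,dt\,dq .
\end{equation}
The case of a falling $\rho$ follows by taking adjoints.

\subsection{Gratings and masks}
We use two kinds of gates.

\begin{lem}[Gratings]\label{grating}
Let $(\rho,\rho')$ be a turn, and let $\chi$ be a germ of symplectomorphism with $\chi(\rho)=\rho'$. For a ray $\ell$ near $\rho$, let $P(\ell)$ be the point near $c$ where $\ell$ meets $\chi(\ell)$. Suppose that $P$ is a local diffeomorphism. Then there is a function $\Phi$ such that $v=h^{-1/2}ae^{i\Phi/h}$ is a gate for every smooth $a$ supported close to $c$. Near $\rho$, the operator $T_k(v)$ is an FIO family with $\chi_1=\chi$. Its principal symbol at $\kappa=1$ is $a\circ P$ times a nonvanishing factor.
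\end{lem}

\begin{proof}
For $z=P(\ell)$, let $\xi(z)$ and $\xi'(z)$ be the unit covectors at $z$ of $\ell$ and $\chi(\ell)$. The two-forms $d\xi$ and $d\xi'$ are the pullbacks of the symplectic form on rays under $P^{-1}$ and $\chi\circ P^{-1}$. They are therefore equal and nonvanishing. So $\xi'-\xi=d\Phi$ for some $\Phi$.

By \eqref{matrix} and Poisson summation, $T_k(v)$ has a kernel $h^{-3/2}\int e^{i\varphi/h}\tilde a\,dz$ in the momentum representation, up to the translation by $\pi$. The phase is
\[
\varphi=\Phi(z)+\phi(z,p)-\phi'(z,p'),
\]
where $\phi,\phi'$ are the eikonal functions of the incoming and outgoing rays. This is an operator of order zero associated with a canonical graph, provided that
\[
\det\begin{pmatrix}\varphi_{zz}&\varphi_{zp}\\ \varphi_{p'z}&0\end{pmatrix}\ne0 .
\]
We check this at $\kappa=1$. By the eikonal equation, the nonzero covectors $\varphi_{zp}$ and $\varphi_{p'z}$ are orthogonal to $\xi$ and $\xi'$ respectively. So the determinant is a nonzero multiple of $\varphi_{zz}(\xi,\xi')$. The Hessians of $\phi$ and $\phi'$ annihilate $\xi$ and $\xi'$ respectively. Since $|\xi|=|\xi'|=1$, we obtain
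\[
\varphi_{zz}(\xi,\xi')=\nabla^2\Phi(\xi,\xi')=-\langle\nabla_\xi\xi,\xi'\rangle=-d\xi(\xi,\xi')\ne0 .
\]
The equation $\varphi_z=0$ says that the two rays meet at $z$ and that their covectors differ by $d\Phi$. Hence $\chi_1=\chi$, and the critical point is $P(\ell)$.
\end{proof}

Fix a rising ray $\rho_*\in\mathcal R$ with momentum $p_*\ne0$. A \emph{mask of bandwidth $b$} is a function $A(q)$ with $|\partial^jA|\le C_jh^{-j}$ and $\WF_h(A)\subset\{|p|\le b\}$.

\begin{lem}[Masks]\label{mask}
Every mask $A$ of sufficiently small bandwidth has a gate $v$, for the turn $(\rho_*,\mathsf M\rho_*)$, such that $\|T_k(v)\|\le C$ and
\[
T_k(v)\approx\mathsf M\,w_0(hD_q)\,A\,w_0(hD_q)\quad\text{near }\rho_* .
\]
The positive function $w_0$ and the neighborhood of $\rho_*$ do not depend on $A$.
\end{lem}

\begin{proof}
Choose a Schwartz function $f$ such that $\check f(s)=\int f(u)e^{ius}du$ has small support and equals $1$ near $2\sqrt{1-p_*^2}$. Put $v=h^{-1}f(t/h)\psi_1(t)\psi_2(q)A(q)$, where $\psi_1\psi_2$ is a cutoff equal to $1$ near $c$. The integral in \eqref{matrix} factors, and the $q$ integral is $2\pi$ times the matrix of multiplication by $\psi_2A$. In the $t$ integral substitute $t=hu$. This shows that $2\pi$ times the $t$ integral is
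\[
w_0(p)\,w_0(p')\,\check f\big(\sqrt{1-p^2}+\sqrt{1-p'^2}\big)+o(1)
\]
in $C^\infty$ as a function of $(p,p')$, with $w_0>0$. Multiplying a matrix entrywise by a compactly supported function of $(p,p')$ increases its norm by at most a constant times the $C^3$ norm of that function, by Fourier expansion. Both claims follow, since $\check f=1$ at the relevant $(p,p')$.
\end{proof}

Take $A=1$, let $p_*$ vary, and apply isometries that fix $c$. This produces \emph{mirrors}. These are gates for which $T_k(v)$ is $\approx$ the reflection in a great circle through $c$ close to $\Sigma$, composed with an elliptic pseudodifferential operator.

A grating lets us prescribe $\chi_1$, but not the dependence of $\chi_\kappa$ on $\kappa$. The next lemma, proved in Appendix \ref{a:jets}, removes this restriction.

\begin{lem}\label{jets}
Let $\rho,\rho'\in\mathcal R$, and let $\chi_\kappa$ be a smooth family of local symplectomorphisms with $\chi_1(\rho)=\rho'$. For every $L$ there is a nonempty finite chain of gratings whose composite transformation is $\chi_\kappa+O(|\kappa-1|^L)$ in $C^\infty$ near $\rho$.
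\end{lem}

\begin{prop}\label{circuit}
Let $\rho_{\rm in},\rho_{\rm out}\in\mathcal R$ lie on different great circles. Let $F_0,\dots,F_r$ be elliptic FIO families that, at $\kappa=1$, carry $\rho_{\rm in}\to\rho_*\to\cdots\to\rho_*\to\rho_{\rm out}$ in succession. Then there are an integer $m$ and a symbol $a$, equal to $1$ near $\rho_{\rm in}$, with the following property. For any masks $A_1,\dots,A_r$ of sufficiently small bandwidth there are gates $v_1,\dots,v_m$ with $\|T_k(v_i)\|\le C$ such that
\begin{gather*}
T_k[v_1,\dots,v_m]=U_k+U_k^{\top}+O(h^\infty),\\
\|U_k-e^{i\theta_k}F_rA_r\cdots F_1A_1F_0\Op(a)\|=o(1).
\end{gather*}
The range of $U_k$ can be microlocalized in any prescribed neighborhood of $\rho_{\rm out}$.
\end{prop}

\begin{proof}
Represent each $A_j$ by Lemma \ref{mask}, absorbing the factors $\mathsf M$ and $w_0(hD_q)$ into the $F_j$. Fix $L>1/\ve$, and apply Lemma \ref{jets} to the transformation of each $F_j$. This gives a chain of gates $u_1,\dots,u_l$ through rays $\rho_{\rm in}=\rho_0,\rho_1,\dots,\rho_l=\rho_{\rm out}$.

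The same great circle may occur repeatedly, and we now remove the repetitions. Choose an even $l'>l$ and isometries $O_0,\dots,O_{l'}$ fixing $c$. Take them alternately close to the identity and close to $\mathsf M$, with $O_0=O_{l'}=\mathrm{Id}$. Replace $u_i$ by $u_i\circ O_i^{-1}$. For each $i$, insert a mirror for the reflection $O_{i+1}O_i^{-1}$ after the $i$th gate; the mirrors with $i=0$ and $i\ge l$ go at the two ends. The isometries cancel in the product. For generic $O_1,\dots,O_{l'-1}$, all rays of the new chain $v_1,\dots,v_m$ lie on different great circles.

Take the wavefront sets of the gates small enough that the corresponding neighborhoods of these circles are disjoint. An ordering of the gates is then negligible unless it describes a walk along the chain that uses each gate once. There are only two such walks. They give $U_k=T_k(v_m)\cdots T_k(v_1)$ and its transpose.

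Consider the block of gratings and mirrors that represents $F_j$, and remove the isometries at its two ends. Composed with $F_j^{-1}$, it is $\approx$ an elliptic FIO family with generating function $qp+\mathrm{const}(\kappa)+O(|\kappa-1|^L)$. For $k\in I$ the last term is $o(h)$. So the block is $\approx F_j\Op(a_j)$ with $a_j$ elliptic. By Lemma \ref{grating} and Egorov's theorem, we can adjust the amplitude of the first grating of the block so that $a_j=1$ near the incoming ray.

Finally, multiply the amplitude of the very first grating by a cutoff of very small support. This produces the factor $\Op(a)$. A mask moves wavefront sets by at most its bandwidth. So, for small bandwidths, all the approximations above apply in succession.
\end{proof}

\subsection{Steering the focus}

\begin{proof}[Proof of Theorem \ref{pairs}]
By Theorem \ref{upper} and Proposition \ref{reduction}, it suffices to show that $\frac34-\ve$ is accessible at $B$ for $\mathcal Z=X\times Y$. Fix $(x_1,y_1)\in\overline X\times\overline Y$. We will find boundedly many gates, with $\|T_k(v_i)\|\le C$, that satisfy (A2) on a neighborhood of $(x_1,y_1)$ independent of $\Lambda$. Finitely many such neighborhoods cover $\overline X\times\overline Y$, and then (A1) holds by the triangle inequality.

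\emph{The smooth elements.} Let $\rho_{\rm in}$ and $\rho_{\rm out}$ be the rising rays from $x_1$ and from $y_1$ to $c$. They lie on different great circles. Let $R_*$ be the rotation taking $(x_1,\rho_{\rm in})$ to $(y_1,\rho_{\rm out})$. Choose one-parameter rotation groups $R^1_s$ and $R^2_s$ that move $x_1$ in independent directions, and whose Hamiltonians have nonzero differential at $\rho_{\rm in}$.

By Darboux's theorem with parameters, each of these Hamiltonians can be made the coordinate $q$ near $\rho_*$, up to a constant. Quantizing gives microlocally unitary FIO families $C_i$ from $\rho_{\rm in}$ to $\rho_*$. Near $\rho_{\rm in}$, and uniformly for small $s$, they satisfy
\begin{equation}\label{conj}
C_i^{-1}e^{isq/h}C_i=R^i_s\Op(a_{i,s}),\qquad|a_{i,s}|=1+O(h).
\end{equation}
Let $D$ be the FIO family $Df(q)=f(q+\kappa-1)$. We apply Proposition \ref{circuit} to the product
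\begin{equation}\label{device}
R_*\,\big(C_2^{-1}A_2'DA_2D^{-1}C_2\big)\big(C_1^{-1}A_1'DA_1D^{-1}C_1\big).
\end{equation}

\emph{The masks.} Put
\[
\delta=\Lambda^{-1/2+\ve},\qquad N_1=\Lambda\delta,\qquad N_2=N_1+\Lambda^\ve .
\]
Let $\psi\in C_c^\infty(-\frac14,\frac14)$ be nonnegative and equal to $1$ on $[-\frac18,\frac18]$. For a small fixed $b>0$ and offsets $o_i\in[0,7\delta]$, define
\[
A_i(q)=\sum_{j\in\Z}\psi(N_iq-j)\exp\Big(\frac{ib\Lambda}{2N_i}(N_iq-j)^2\Big),\qquad A_i'(q)=e^{io_iq/h}\,\overline{A_i(q)} .
\]
Nonstationary phase, with large parameter $\Lambda/N_i$, applies to the Fourier coefficients of $A_i$. It shows that these are masks of bandwidth $b$.

Suppose that $N_i(\kappa-1)\equiv r_i\pmod1$ with $|r_i|\le\frac18$. Put $\psi_r=\psi\cdot\psi(\cdot+r)$. In $\overline{A_i(q)}A_i(q+\kappa-1)$ the quadratic phases cancel. Expanding in a Fourier series gives, up to a constant of modulus one,
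\begin{equation}\label{tilts}
A_i'DA_iD^{-1}=\sum_{l\in\Z}c_{i,l}\,e^{i(o_i+s_{i,l})q/h},\qquad s_{i,l}=\frac{2\pi lN_i}\Lambda,\quad c_{i,l}=\widehat\psi_{r_i}\Big(\frac\Lambda{N_i}(s_{i,l}-br_i)\Big).
\end{equation}
We have $\sum_l|c_{i,l}|\le C$, and the terms with $|s_{i,l}|>b$ are negligible. By \eqref{conj}, \eqref{device} and \eqref{tilts},
\begin{equation}\label{peaks}
U_k=\sum_{l=(l_1,l_2)}c_{1,l_1}c_{2,l_2}\Op(a_l)R_l+o(1),\qquad R_l=R_*R^2_{o_2+s_{2,l_2}}R^1_{o_1+s_{1,l_1}},
\end{equation}
in operator norm, where the sum is over $|s_{i,l_i}|\le b$. The symbols $a_l$ are uniformly bounded in $C^\infty$ and supported near $\rho_{\rm out}$. They satisfy $|a_l|\ge\frac12$ on a fixed neighborhood $\mathcal V$ of $\rho_{\rm out}$.

\emph{Every rotation occurs.} When $k$ increases by one, $N_1(\kappa-1)$ increases by $\delta$. As $k$ runs through $I$, the number $(N_2-N_1)(\kappa-1)$ sweeps $[0,2]$. It changes by less than $\delta$ while $N_1(\kappa-1)$ increases by one. So the pairs $(r_1,r_2)$ come within $3\delta$ of every point of $\R^2/\Z^2$. Hence every $l$ with $|s_{i,l_i}|\le b/10$ has a degree $k=k(l)\in I$ such that
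\begin{equation}\label{big}
|c_{1,l_1}|,\ |c_{2,l_2}|\ge\tfrac1{10}.
\end{equation}

\emph{The size near a focus.} Let $y,y'$ be near $y_1$, at distance $d$, and put $\phi=S+pq$. By \eqref{wkb} and Poisson summation,
\[
\big(\Op(a_l)Z_k(\cdot,y')\big)(y)=h^{-1}\int e^{\frac ih(\phi(y,p)-\phi(y',p))}\,\tilde a\,dp+O(h^\infty).
\]
Here $\tilde a$ is a nonvanishing multiple of $a_l$ along the rays through $y'$, up to $O(h)$. The phase is $d\,(\kappa\cos\vartheta+O(d))$, where $\vartheta$ is the angle between the ray of momentum $p$ and the segment from $y'$ to $y$. By stationary phase the expression is $O((\Lambda/d)^{1/2})$. It is at least a constant times $(\Lambda/d)^{1/2}$ if $\Lambda d$ is large and the ray from $y'$ to $y$ belongs to $\mathcal V$.

Let $x$ be near $x_1$. The points $R_lx$ form a smoothly distorted grid of mesh comparable to $\delta$. Take $k=k(l)$, and apply the sum in \eqref{peaks} to $Z_k(\cdot,x)$. Evaluate it at a point $y$ of the sector
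\[
\mathcal S_l=\{y:\ \beta\delta\le d(R_lx,y)\le2\beta\delta,\ \text{the ray from $R_lx$ to $y$ is in }\mathcal V\}.
\]
By \eqref{big}, the term of index $l$ is at least a constant times $(\Lambda/\beta\delta)^{1/2}$. The other terms add up to $O((\Lambda/\delta)^{1/2})$, uniformly for small $\beta$. So for a small fixed $\beta$, the sum has modulus at least $2(\Lambda/\delta)^{1/2}$ on $\mathcal S_l$.

The error in \eqref{peaks} contributes an element of $\HH_k$ of norm $o(\Lambda^{1/2})$. By Lemma \ref{slab}, its square has integral $o(\Lambda\delta)$ over $\mathcal S_l$. It therefore exceeds $\frac12(\Lambda/\delta)^{1/2}$ only on a subset of measure $o(\delta^2)$. The function $U_k^\top Z_k(\cdot,x)$ is negligible, because $x$ is away from the great circle of $\rho_{\rm out}$. Thus
\[
|T_k[v_1,\dots,v_m](y,x)|\ge(\Lambda/\delta)^{1/2}\ge\Lambda^{3/4-\ve}
\]
on $\mathcal S_l$, outside a set of measure $o(\delta^2)$.

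Finally, let $(o_1,o_2)$ run through a sufficiently fine net in $[0,7\delta]^2$, of bounded cardinality. Use a separate copy of the chain for each offset. The resulting $O(\delta^{-2})$ sectors cover a fixed neighborhood of $y_1$, for every $x$ near $x_1$. The exceptional sets have total measure $o(1)$, which proves (A2).
\end{proof}

\section{Proof of Theorem \ref{fixed}}\label{s:fixed}

By \eqref{dimakis} and Proposition \ref{reduction}, it suffices to show that $\sigma_n-2\ve$ is accessible at a given site $B$, for $\mathcal Z=\{x_0\}\times Y$. Put
\[
\delta=\Lambda^{-1/2+\ve}\ \text{ if }n\ge3,\qquad\delta=\Lambda^{-1/3-\ve}\ \text{ if }n=2 .
\]
Let $S_\delta$ be the class of functions with $|\partial^\beta a|\le C_\beta\delta^{-|\beta|}$. For $d=d(z,z')$ in a compact subset of $(0,\pi)$ we have the classical expansion
\begin{equation}\label{zonal}
Z_k(z,z')=\nu^{\frac{n-1}2}\sum_\pm e^{\pm i\nu d}b_\pm(d,\nu),\qquad b_\pm=c_n^\pm(\sin d)^{-\frac{n-1}2}+O(\nu^{-1}),
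\end{equation}
where the $b_\pm$ are symbols and $c_n^\pm\ne0$.

\subsection{The gratings}
Choose a broken geodesic $x_0\to z_1\to z_2\to z_3$, followed by a half-geodesic $\Gamma$ leaving $z_3$. Take $z_1$ to be the center of $B$, and take $z_2,z_3$ distinct and close to it. The last three directions should lie within $10^{-3}\eta$ of $-\omega$, $\omega$ and $-\omega$. After a small perturbation, no direction is exactly opposite to the preceding one. We can also choose the following great hyperspheres.
\begin{itemize}
\item $H_3$ contains $\Gamma$ but not $z_2$.
\item If $n\ge3$, then $H_2$ contains $\Gamma$ and $z_2$ but not $z_1$.
\end{itemize}
Let $\ell_i$ be a unit linear function on $\R^{n+1}$ that vanishes on $H_i$.

Put $\phi_0=d(x_0,\cdot)$. For $i=1,2,3$ put $\phi_i=d(p_i,\cdot)$, where $p_i$ lies slightly behind $z_i$ on the geodesic that leaves $z_i$. There is one exception. When $n=2$ we put $\phi_3=-d(p_3,\cdot)$, where $p_3\in\Gamma$ lies at a distance $r\in[\frac12,\frac32]$ ahead of $z_3$.

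Let $a_i\ge0$ be a cutoff equal to $1$ near $z_i$, with very small support. Let $\psi\in C_c^\infty(\R)$ be nonnegative and equal to $1$ near $0$. Define
\[
v_i=\begin{cases}\delta^{-1/2}\psi(\ell_i/\delta)\,a_i\,e^{i\nu(\phi_i-\phi_{i-1})}&\text{if $H_i$ is defined},\\ a_i\,e^{i\nu(\phi_i-\phi_{i-1})}&\text{otherwise}.\end{cases}
\]

We now randomize. Consider the rotations that are within $\eta/100$ of the identity and move $z_1$ by less than half the radius of $B$. Fix a smooth probability density that is positive exactly on this set. Independently for each $k\in I$, draw a rotation $O$ from this density, and draw $r$ uniformly. Apply $O$ to all of the data above except $x_0$. Call the resulting functions $v_{k,1},v_{k,2},v_{k,3}$. They are admissible.

\subsection{Verification of (A2)}
Let $\phi=d(p,\cdot)$. Let $K$ and $K'$ be small compact sets in a narrow cone with vertex $p$, with $0<\phi|_K<\phi|_{K'}<2$. We claim that for $a\in S_\delta$ supported in $K$,
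\begin{equation}\label{transfer}
\Pi_k(e^{i\nu\phi}a)=e^{i\nu\phi}a'\ \text{ on }K',\qquad a'\in S_\delta,\qquad a'(z')=\int_{[p,z']}aJ\,ds+o(1).
\end{equation}
Here $J$ is a fixed nonzero constant times a smooth positive function.

To see this, insert \eqref{zonal} and use polar coordinates $(s,\vartheta)$ about $p$. The phase $s-d(z,z')$ has no critical point. For fixed $s$, the phase $s+d(z,z')$ has one critical point in $\vartheta$. It is a nondegenerate minimum, it lies on $[p,z']$, and its value is $\phi(z')$. Stationary phase in $S_\delta$ \cite[Ch.~4]{Zwo} gives an expansion in powers of $(\Lambda\delta^2)^{-1}$, which proves \eqref{transfer}.

Fix $k$ and drop it from the notation for the $v_i$. The functions $v_1$ and $v_3$ turn directions near $\omega$ into directions near $-\omega$, and $v_2$ does the opposite. So in $T_k[v_1,v_2,v_3]$ only the orders $1,2,3$ and $3,2,1$ can contribute. A ray that is sent by $v_3$ toward $\supp v_2$ must arrive nearly along the great circle of $O\Gamma$. That circle stays away from $x_0$. Up to a negligible error we are therefore left with
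\[
G=T_k(v_3)T_k(v_2)T_k(v_1)Z_k(\cdot,x_0).
\]
The term $\frac{n-2}{4\mu_k}\Delta v_i$ changes the amplitude of $v_i$ by a positive factor, up to smaller terms in the same class. The part $e^{-i\nu\phi_0}$ of $Z_k(\cdot,x_0)$ has frequency close to $3$ after multiplication by $v_1$, so $\Pi_k$ removes it.

Suppose that $n\ge3$, and apply \eqref{transfer} three times. Up to a constant phase, $G$ is $\nu^{(n-1)/2}\delta^{-1}e^{i\nu\phi_3}$ times an iterated integral of a nonnegative function, plus $o(1)$. Let $O^{-1}y$ be close to $\Gamma$ and within $\beta\delta$ of $H_2\cap H_3$, where $\beta$ is a small constant. Since $p_2\in H_2$ and $p_3\in H_2\cap H_3$, both factors $\psi$ equal $1$ along the paths of integration. Hence
\[
|G(y)|\ge C^{-1}\Lambda^{\frac{n-1}2}\delta^{-1}=C^{-1}\Lambda^{\frac n2-\ve}.
\]
For each $y\in\overline Y$, some allowed rotation carries a point of $\Gamma$ to $y$. The map $O\mapsto O^{-1}y$ is a submersion. So the event above has probability at least $C^{-1}\delta^2=C^{-1}\Lambda^{-1+2\ve}$.

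Suppose that $n=2$, and apply \eqref{transfer} twice. Then $G(y)$ is the integral of $Z_k(y,z)$ against $\nu^{1/2}\delta^{-1/2}e^{-i\nu d(p_3,z)}$, times an amplitude of asymptotically constant phase. The amplitude is supported in a strip of width $O(\delta)$ about $O\Gamma$. Let $y$ have longitudinal offset $u$ and transverse offset $u'$ from the rotated point $p_3$. On the strip,
\[
d(y,z)-d(p_3,z)=u+O(|u|\delta^2+|u'|\delta+u'^2).
\]
Take $|u|\le\beta/(\Lambda\delta^2)$ and $|u'|\le\beta/(\Lambda\delta)$. Then the term with the plus sign in \eqref{zonal} does not oscillate, while the other term is negligible. Hence
\[
|G(y)|\ge C^{-1}\Lambda\delta^{1/2}=C^{-1}\Lambda^{\frac56-\frac\ve2}.
\]
For each $y\in Y$ this event has probability at least $C^{-1}\Lambda^{-2}\delta^{-3}=C^{-1}\Lambda^{-1+3\ve}$.

There are at least $\Lambda^{1-\ve}$ independent trials $k\in I$. In both cases one of them succeeds with probability $1-o(1)$, uniformly in $y$. This proves (A2).

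\subsection{Verification of (A1)}
We use the matrix Bernstein inequality \cite[Theorem 1.4]{Tro}. If $X_k$ are independent, centered, Hermitian $D\times D$ matrices with $\|X_k\|\le C$ and $\|\sum\EE X_k^2\|\le C$, then $\|\sum X_k\|\ge s$ has probability at most $2De^{-s/C'}$ for $s\ge1$.

Fix $l\in I$ and $i\in\{1,2,3\}$, and write $v_k=v_{k,i}$. Since $\dim\HH_l\asymp\Lambda^{n-1}$, a union bound reduces (A1) to
\begin{equation}\label{bernstein}
\|T_l(v_k)\|\le C,\qquad\sum_{k\in I}\EE\,T_l(v_k)^*T_l(v_k)\le C .
\end{equation}
The bound for the product in the other order follows by complex conjugation. Put $\tilde v_k=v_k+\frac{n-2}{4\mu_l}\Delta v_k$. This function has the same phase, support and symbol estimates as $v_k$.

The first bound in \eqref{bernstein} is trivial when $\tilde v_k$ is bounded. Otherwise $\tilde v_k$ is supported in a slab $\{|\ell_i|\le C\delta\}$. There $\nabla\ell_i\cdot\nabla(\phi_i-\phi_{i-1})$ is bounded away from zero, because the outgoing ray lies in $H_i$ and the incoming ray is transverse to it. For unit vectors $f,f'\in\HH_l$, integrate by parts once along $\nabla\ell_i$ and apply Lemma \ref{slab}. This gives
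\[
\Big|\int\tilde v_kf\overline{f'}\Big|\le C\Lambda^{-1}\big(\delta^{-3/2}+\delta^{-1/2}\cdot\delta^{1/2}\Lambda\big)\le C .
\]

For the second bound, first let $i=2$ or $3$. For fixed $r$, the function $v_k$ is a random rotation of a fixed function, and the law of the rotation has bounded density. By Schur's lemma,
\[
\EE\,T_l(v_k)^*T_l(v_k)\le C\Lambda^{1-n}\sup\|T_l(v_k)\|_{HS}^2,\qquad\|T_l(v_k)\|_{HS}^2=\sum_j\gamma_j\|\Pi_j\tilde v_k\|^2 .
\]
Here $\gamma_j$ is the eigenvalue of the kernel $Z_l^2$ on $\HH_j$. We have $\|\tilde v_k\|_2\le C$. Only degrees $\Lambda\le j\le(2-\beta)\Lambda$ matter, for some $\beta>0$, because consecutive directions are not exactly opposite.

Let $C_j$ be the Gegenbauer polynomials of index $\frac{n-1}2$. The Funk--Hecke formula gives
\[
|\gamma_j|\le\frac{C\,l^2}{C_j(1)}\,\Big|\int_{-1}^1C_l^2\,C_j\,(1-u^2)^{\frac{n-2}2}du\Big|,\qquad C_j(1)\asymp j^{n-2}.
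\]
By Dougall's linearization formula \cite[\S6.8]{AAR}, the integral vanishes for odd $j$. For even $j$ it is comparable to $[s(s-l)^2(s-j)]^{(n-3)/2}\asymp\Lambda^{2n-6}$, where $s=l+j/2$. Thus $\gamma_j=O(\Lambda^{n-2})$, and each $k$ contributes $O(\Lambda^{-1})$ to \eqref{bernstein}.

Now let $i=1$. Extend the definition of $v_k$ to all $k\asymp\Lambda$. Take $\psi_0\in C_c^\infty(0,\infty)$ nonnegative and equal to $1$ near $1$, and consider
\[
K(z,z')=\sum_k\psi_0(h\nu)\,\EE\,\tilde v_k(z)\overline{\tilde v_k(z')} .
\]
The phase is $\nu(\Phi_O(z)-\Phi_O(z'))$, where $\Phi_O=d(Op_1,\cdot)-\phi_0$. The gradient $\nabla_O\Phi_O(z)$ determines the direction from $Op_1$ to $z$, and along that direction $\Phi_O$ has derivative close to $2$. So on the support of the amplitude,
\[
|\Phi_O(z)-\Phi_O(z')|+|\nabla_O(\Phi_O(z)-\Phi_O(z'))|\ge C^{-1}d(z,z').
\]
Poisson summation replaces the sum over $k$ by an integral, up to a negligible error. Nonstationary phase in $(\kappa,O)$ then gives $|K|\le C\Lambda(1+\Lambda d(z,z'))^{-n-1}$. By Schur's test, $K$ has norm $O(\Lambda^{1-n})$ on $L^2$. If $e$ runs through an orthonormal basis of $\HH_l$, then for $f\in\HH_l$,
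\[
\sum_{k\in I}\EE\|T_l(v_k)f\|^2=\sum_e\sum_{k\in I}\EE|\langle\tilde v_k,\overline fe\rangle|^2\le C\Lambda^{1-n}\sum_e\|\overline fe\|^2\le C\|f\|^2 .
\]
This proves \eqref{bernstein}, and with it Theorem \ref{fixed}.\qed

\appendix
\section{Proof of Lemma \ref{jets}}\label{a:jets}

Call a family of symplectic germs \emph{attainable} if it comes from a chain of gratings. Replacing $\Phi$ by $-\Phi$ inverts the family of a grating. So attainable families are closed under composition and inversion.

\emph{Order zero.} For a turn $(\rho,\rho')$, let $u$ and $u'$ be the linear forms that give the normal displacement at $c$ of a ray near $\rho$ and near $\rho'$. The hypothesis of Lemma \ref{grating} says that $u$ and $u'\circ d\chi$ are independent. This holds for an open dense set of differentials $d\chi$. By inserting one or two intermediate rays, we can write any symplectic germ between rays of $\mathcal R$ as a product of germs that satisfy it. We may therefore assume that $\rho'=\rho$ and $\chi_1=\mathrm{Id}$.

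\emph{Higher orders.} For $j\ge1$, let $\mathcal A_j$ be the set of germs at $\rho$ of Hamiltonian vector fields $W$ such that some attainable family equals
\[
\mathrm{Id}+(\kappa-1)^jW+O(|\kappa-1|^{j+1}).
\]
By successive approximation, it suffices to prove that each $\mathcal A_j$ contains all Hamiltonian germs.

Composition and inversion show that $\mathcal A_j$ is an additive group. Conjugation and the order zero case show that it is invariant under all symplectic germs fixing $\rho$. By Darboux's theorem, any two Hamiltonian fields that do not vanish at $\rho$ are conjugate. Every Hamiltonian field is a difference of two such fields. So $\mathcal A_j$ contains all Hamiltonian germs as soon as it contains one field that does not vanish at $\rho$. Group commutators give $[\mathcal A_1,\mathcal A_j]\subset\mathcal A_{j+1}$. By induction, it remains to find such a field in $\mathcal A_1$.

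Take a closed chain of turns $\rho=\rho_0,\rho_1,\rho_2,\rho_3,\rho_4=\rho$. Let $\vartheta_i$ be the signed turning angles, and put $t_i=\tan(\vartheta_i/2)$. We may assume that $|t_1|\ne|t_2|$. Choose generic symplectic charts $\psi_i$ centered at $\rho_i$, with $\psi_4=\psi_0$. Realize $\psi_i^{-1}\psi_{i-1}$ by a grating with phase $\Phi_i$ and intersection map $P_i$. The composite is the identity at $\kappa=1$.

In the coordinates $(q,p/\kappa)$, the grating $\Phi$ acts at momentum $\kappa$ as the grating $\Phi/\kappa$ acts at momentum $1$. This change of coordinates does not affect the first order term of a family that is the identity at $\kappa=1$. Now differentiate the generating functions in Lemma \ref{grating} with respect to $\kappa$. The first order term of the composite is the Hamiltonian field of $\sum\pm\Phi_i\circ P_i$, read in the common chart.

Let $u_i$ be the normal displacement at $c$ of a ray near $\rho_i$, also read in this chart. If $\xi_i$ is the covector of $\rho_i$ at $c$, then $d\Phi_i=\xi_i-\xi_{i-1}$ there. Plane geometry gives $\xi_i-\xi_{i-1}=t_i(\xi_{i-1}^\perp+\xi_i^\perp)$. So the differential of the Hamiltonian at $\rho$ is
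\[
\sum_{i=1}^4\pm\,t_i\,(u_{i-1}+u_i).
\]
The coefficient of $u_1$ is nonzero. Varying $\psi_1$ changes $u_1$ and leaves the other $u_i$ fixed. The differential is therefore nonzero for a generic $\psi_1$.\qed

\section{Nonconcentration Estimates}\label{a:slab}

The following is a standard Rellich argument; compare \cite{CHT}.

\begin{lem}\label{slab}
Let $f\in\HH_k$ with $k\asymp\Lambda$, let $\Lambda^{-2/3}\le\delta\le1$, and let $C_0$ be fixed. For every unit linear function $\ell$ and every $z\in\Sp^n$,
\[
\int_{|\ell|\le C_0\delta}|\nabla\ell\cdot\nabla f|^2\le C\delta\Lambda^2\|f\|^2,\qquad\int_{B(z,C_0\delta)}|f|^2\le C\delta\|f\|^2 .
\]
\end{lem}

\begin{proof}
We may assume that $f$ is real and that $\delta$ is small. The tensor $df\otimes df+\frac14\Delta(f^2)g$ is divergence free. Pairing it with the Hessian of a smooth function $a$ gives
\[
4\int\nabla^2a(\nabla f,\nabla f)=\int f^2\,\Delta^2a .
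\]
Take $a=\delta\,\Theta(\ell/\delta)$, where $\Theta''\ge0$ has compact support and $\Theta''\ge1$ on $[-C_0,C_0]$. Then $\nabla^2a=\delta^{-1}\Theta''\,d\ell\otimes d\ell+O(1)$ and $\Delta^2a=O(\delta^{-3})=O(\Lambda^2)$. This gives the first estimate.

Apply it to $n$ orthonormal linear functions that vanish at $z$. We obtain $\int_{B(z,C_0\delta)}|\nabla f|^2\le C\delta\Lambda^2\|f\|^2$. Finally, $f=-\mu_k^{-1}\sum J_i(J_if)$, where the $J_i$ are the generators of rotations. Each $J_if$ belongs to $\HH_k$ and has norm at most $C\Lambda\|f\|$. The second estimate follows.
\end{proof}

\end{document}
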